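\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\Er{\mathcal{E}}
\def\Reg{\mathcal{R}}
\def\Hr{{:\!\mathcal H\!:}}
\def\HS{{\rm HS}}
\def\tr{\operatorname{tr}}
\def\sv{\mathsf{s}}
\def\eps{\varepsilon}

\begin{document}

\title{Microcanonical point vortices between\\ the white noise and Onsager regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limit behavior of $N$ point vortices with Gaussian intensities on the torus, conditioned on an exact value $a_N$ of the Hamiltonian, in the range $-CN\le a_N\le o(N)$. Bounded energies lead to white noise with prescribed renormalized energy. In the whole intermediate regime $1\ll a_N\ll N$, left open by Flandoli and Luo, the vorticity is a condensate plus a Gaussian field at the critical negative temperature, and the shape of the condensate changes at $a_N\asymp\sqrt N$. Negative energies of order $N$ lead to the energy--enstrophy Gibbs measures. We also obtain stationary solutions of the 2D Euler equations with any prescribed renormalized energy as limits of point vortices.
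\end{abstract}

\section{Introduction}

Consider $N$ point vortices on $\T^2=\R^2/\Z^2$ with uniform positions $X=(x_1,\ldots,x_N)$ and standard Gaussian intensities $\xi=(\xi_1,\ldots,\xi_N)$, all independent. Their joint law $\lambda_N$ is preserved by the vortex dynamics. The vorticity and the Hamiltonian are
\[
\omega_N=\frac1{\sqrt N}\sum_{i=1}^N\xi_i\delta_{x_i},\qquad \mathcal H_N=\frac1{2N}\sum_{i\ne j}\xi_i\xi_j\,g(x_i-x_j),
\]
where $-\Delta g=\delta_0-1$ and $\int g=0$. Let $\{e_k\}_{k\in\Z^2}$ be the real trigonometric orthonormal basis, with $e_0=1$. The operator $\G=g\,*$ satisfies $\G e_k=\gamma_ke_k$, where $\gamma_0=0$ and $\gamma_k=\gamma/|k|^2$ for $k\neq 0$, with $\gamma=1/(4\pi^2)$. We write $V$ for the span of the four $e_k$ with $|k|=1$, $S$ for its unit sphere, and $\Pi$ for the projection onto $V$.

Let $\{z_k\}$ be i.i.d.\ standard Gaussian variables. The enstrophy measure $\mu$ is the law of the white noise $\omega=\sum_kz_ke_k$, whose renormalized energy is $\Hr=\frac12\sum_k\gamma_k(z_k^2-1)$. This is the sum of $\frac\gamma2\|\Pi\omega\|^2$, which has a bounded continuous density, and of an independent variable that is not bounded below \cite[Proposition 2.4]{FL}. Hence $\Hr$ has a positive continuous density $p$, and
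\[
\mu^a=\lim_{h\downarrow0}\mu\big(\,\cdot\,\big|\,|\Hr-a|\le h\big)
\]
exists for every $a\in\R$. For large $N$, we show in Section 2.2 that $\mathcal H_N$ has a positive continuous density $p_N$, and that the same limit defines the microcanonical measure $\lambda_N^a=\lambda_N(\,\cdot\,|\,\mathcal H_N=a)$ for every $a$. Let $\mu_N^a$ be the law of $\omega_N$ under $\lambda_N^a$.

Three further objects appear when the energy diverges. The first are the Gaussian measures
\[
\nu_\beta={\rm law}\Big(\sum_k(1+\beta\gamma_k)^{-1/2}z_ke_k\Big),\qquad
\nu_*={\rm law}\Big(z_0+\sum_{|k|>1}(1-|k|^{-2})^{-1/2}z_ke_k\Big).
\]
Thus $\nu_\beta\propto e^{-\beta\Hr}\mu$ is the energy--enstrophy measure, and $\nu_*$ corresponds to the critical value $\beta=-4\pi^2$, with the modes in $V$ removed. Next, every $\theta\in S$ has the form
\begin{equation}\label{theta}
\theta(x)=\sqrt{2q}\,\cos2\pi(x^1-y^1)+\sqrt{2(1-q)}\,\cos2\pi(x^2-y^2),\qquad q\in[0,1],\ y\in\T^2 .
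\end{equation}
For $\tau\in[0,\infty)$, let $\eta_\tau$ be the law of $\theta$ when $y$ is uniform and $q$ is independent of $y$, with density proportional to $\exp(24\pi^4\tau q(1-q))$. For $\tau=\infty$ we take $q=1/2$. The measure $\eta_0$ is uniform on $S$. Finally, for small $\eps>0$ and $\theta\in S$, Lemma \ref{lem-profile} provides a mean field profile $w=w_{\eps,\theta}=\sqrt{8\pi^2\eps}\,\theta+O(\eps^{3/2})$. For some function $\psi$ and some $\kappa$ close to $\gamma$, it solves
\begin{equation}\label{mf}
w=\frac{\psi e^{\psi^2/2}}{\int e^{\psi^2/2}},\qquad \G w-\kappa\psi\in V\cap\theta^\perp,\qquad \Pi w\in\R\theta,\qquad \tfrac12\<w,\G w\>=\eps .
\end{equation}

In our main result, convergence of fields means convergence in law in $H^{-s}(\T^2)$ for every $s>1$.

\begin{theorem}\label{main}
Let $\omega_N$ have the law $\mu_N^{a_N}$.
\begin{itemize}
\item[\rm(i)] If $a_N\to a\in\R$, then $p_N(a_N)\to p(a)$ and $\omega_N$ converges to $\mu^a$.
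\item[\rm(ii)] Let $a_N\to+\infty$, $a_N/N\to0$ and $a_N^2/N\to\tau\in[0,\infty]$. Put $\theta_N=\Pi\omega_N/\|\Pi\omega_N\|$. Then
\[
\Big(\theta_N,\ \omega_N-\sqrt N\,w_{a_N/N,\,\theta_N}\Big)\quad\mbox{converges to}\quad\eta_\tau\otimes\nu_* .
\]
In particular, $\omega_N/\sqrt{8\pi^2a_N}$ converges to $\eta_\tau$.
\item[\rm(iii)] Let $a_N\to-\infty$ and $|a_N|/N\to\alpha\in[0,\infty)$. If $\alpha=0$, then $\omega_N-\<\omega_N,1\>$ converges to $0$. If $\alpha>0$, then $\omega_N$ converges to $\nu_\beta$ with $\beta=2\sqrt{\pi/\alpha}$.
\end{itemize}
\end{theorem}

Flandoli and Luo \cite[Theorem 1.1]{FL} proved convergence when the Hamiltonian is conditioned to a fixed interval. Their theorem follows from (i) by integrating over the energy. In \cite[Section 6]{FL} they ask for the limit when the unnormalized energy has order $c(N)$ with $N\ll c(N)\ll N^2$. This is the range $1\ll a_N\ll N$, and (ii) covers all of it, down to the fluctuations of order one.

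The other central limit theorems known to us concern the canonical ensemble with bounded intensities. Positive temperatures are treated by Benfatto, Picco and Pulvirenti \cite{BPP} with a regularized kernel, and by Grotto and Romito \cite{GR} without it. Grotto \cite{G} reaches small negative inverse temperatures. For one species, Delgadino, Gvalani and Rosenzweig \cite{DGR} obtain the required partition function bound at all inverse temperatures short of collapse. With Gaussian intensities there is no canonical ensemble to compare with, since $\int e^{-\beta\mathcal H_N}\d\lambda_N=\infty$ for every $\beta\ne0$. For microcanonical laws of large numbers at Onsager's scale $a_N\asymp N$, see \cite{CLMP,ES,KW}.

Parts of the picture are familiar in physics. Esler and Ashbee \cite{EA,E} derive the density of states and the statistics of the modes at fixed energy from the central limit theorem, and (i) justifies this passage to the limit in our setting. Condensation in the lowest modes for energy--enstrophy ensembles goes back to Kraichnan \cite{K}; see also \cite{BC}. The selection of $q=1/2$ in (ii) and the Gibbs limit in (iii) cannot be seen if one first lets $N\to\infty$ and then $|a|\to\infty$.

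Our approach is to condition on the positions, which makes $\mathcal H_N$ a Gaussian quadratic form. Section 2 studies such forms and shows that the spectrum of the interaction matrix is close to that of $\G$ outside an event of probability $e^{-cN}$. Theorem \ref{main} is proved in Section 3. In Section 4 we establish the uniform estimates asked for in \cite[Remark 5.2]{FL} and construct Euler solutions with marginals $\mu^a$. The last section discusses the intermediate regime and the limits of our results.

\section{Preliminary results on the interaction matrix}

Throughout, $N$ is large, and $c,C$ are positive constants independent of $N$. Unless stated otherwise, $\P$ and $\E$ refer to uniform positions and standard Gaussian vectors. We use that $g(x)-\frac1{2\pi}\log\frac1{|x|}$ is smooth near the origin.

\subsection{Gaussian quadratic forms}

Let $B$ be a symmetric operator on a Euclidean space, with eigenvalues $\ell_j$, and put $Q_B=\frac12\<\xi,B\xi\>$. Assume that the third largest singular value $\sv(B)$ is positive. We have
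\begin{equation}\label{fourier}
\E\,e^{i\<u,\xi\>+itQ_B}=D_B(t)\,e^{-\frac12\<u,(1-itB)^{-1}u\>},\qquad D_B(t)=\prod_j(1-it\ell_j)^{-1/2}.
\end{equation}
The modulus of this expression is at most $|D_B(t)|\le(1+t^2\sv(B)^2)^{-3/4}$. By Fourier inversion and L\'evy's theorem, $(2h)^{-1}\P(\xi\in\cdot\,,|Q_B-a|\le h)$ converges weakly as $h\downarrow0$ to a finite measure $\sigma_B^a$, which is weakly continuous in $a$. Its characteristic function is the inverse Fourier transform of \eqref{fourier} in $t$, and its mass $p_B(a)$ is the density of $Q_B$. Differentiation in $u$ gives
\begin{equation}\label{bound}
p_B(a)\le C/\sv(B),\qquad \int\<u,\xi\>^{2n}\,\d\sigma_B^a\le C_n|u|^{2n}/\sv(B).
\end{equation}
If $1+\beta B>0$, exponential tilting gives
\begin{equation}\label{tilt}
p_B(a)=e^{\beta a}\det(1+\beta B)^{-1/2}\,p_{B(1+\beta B)^{-1}}(a).
\end{equation}

Let $Bv=\ell v$ with $|v|=1$ and $\ell>0$. Write $\xi=zv+\xi'$ with $\xi'\perp v$, and put $B'=B|_{v^\perp}$ and $Q'=Q_{B'}(\xi')$. For $a\ne0$, the coarea formula shows that under $\sigma_B^a$ the vector $\xi'$ has density
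\begin{equation}\label{one}
\Gamma_\ell(a-Q'),\qquad \Gamma_\ell(y)=(\pi\ell y)^{-1/2}e^{-y/\ell}\,{\bf 1}_{\{y>0\}},
\end{equation}
with respect to the standard Gaussian measure. Moreover $z=\pm\sqrt{2(a-Q')/\ell}$, with an independent symmetric sign.

\begin{lemma}\label{lem-cond}
Consider a sequence of pairs $(B,a)$ with $a\to+\infty$, and let $\ell$ be the largest eigenvalue of $B$. Assume that
\[
\|B\|_\HS+|\tr B|\le C,\qquad \ell\ge c,\qquad B'\le\ell-c,\qquad \sv(B')\ge c .
\]
Let $\P'$ be the centered Gaussian measure on $v^\perp$ with covariance $(1-B'/\ell)^{-1}$. Then $Q'$ has bounded moments under $\P'$, and the $\xi'$-marginal of $\sigma_B^a$ equals
\[
\Gamma_\ell(a)\det(1-B'/\ell)^{-1/2}\,F\,\P',\qquad\mbox{where }\|F-1\|_{L^{3/2}(\P')}\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{one}, the formula holds with $F=(1-Q'/a)^{-1/2}{\bf 1}_{\{Q'<a\}}$. Under $\P'$, the variable $Q'$ is the quadratic form of $B'(1-B'/\ell)^{-1}$ in a standard Gaussian vector. This operator has bounded trace and Hilbert--Schmidt norm, and its third singular value is bounded below. So $Q'$ has bounded moments of every order and, by \eqref{bound}, a bounded density. Hence $F\to1$ in probability. Also $F\le\sqrt2$ on $\{Q'\le a/2\}$, while
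\[
\E'\big[F^{3/2};Q'>a/2\big]\le\E'\big[F^{7/4};Q'>a/2\big]^{6/7}\,\P'(Q'>a/2)^{1/7}\le Ca^{6/7}a^{-8/7}\to0.\qedhere
\]
\end{proof}

\subsection{Definition of the microcanonical measure}

Let $A=A(X)$ be the matrix with $A_{ij}=g(x_i-x_j)/N$ for $i\ne j$ and $A_{ii}=0$. Then $\mathcal H_N=Q_A$ and $\tr A=0$. We also set
\[
L_N=\frac1N\sum_i\delta_{x_i},\qquad \Omega\xi=\frac1{\sqrt N}\sum_i\xi_i\delta_{x_i},\qquad u_\phi=\frac1{\sqrt N}\big(\phi(x_i)\big)_{i\le N},\qquad u_k=u_{e_k}.
\]
Thus $\<\Omega\xi,\phi\>=\<u_\phi,\xi\>$. Since $|u_k|^2\le2$, we have $\|\Omega\xi\|_{H^{-s}}\le C_s|\xi|$ for $s>1$.

\begin{lemma}\label{lem-sv}
For $y>0$ we have $\P(N\sv(A)<y)\le(Cy^{1/10})^{\lfloor N/3\rfloor}$. In particular, $\E\,\sv(A)^{-4}\le CN^4$ for large $N$.
\end{lemma}

\begin{proof}
Since $\Delta g=1$ away from the origin, the compact set $\{|g|\le1\}$ is covered by finitely many squares on each of which $\partial_1^2g\ge1/3$ or $\partial_2^2g\ge1/3$. Integrating along coordinate lines, we see that $\{|g|<t\}$ has measure at most $C\sqrt t$ for $t\le1$. The same bound holds for $\{|g|>1/t\}$.

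Let $M$ be a principal $3\times3$ block of $NA$ whose off-diagonal entries have moduli in $[t,1/t]$. Then $N\sv(A)\ge\sv(M)\ge|\det M|/\|M\|_\HS^2\ge t^5/3$. The claim follows because there are $\lfloor N/3\rfloor$ independent blocks.
\end{proof}

Almost surely $A$ has eigenvalues of both signs, so $p_A>0$ everywhere. By \eqref{bound}, Lemma \ref{lem-sv} and dominated convergence, $p_N(a)=\E\,p_A(a)$ is positive and continuous, and the limit defining $\lambda_N^a$ exists:
\begin{equation}\label{micro}
\lambda_N^a(\d X,\d\xi)=p_N(a)^{-1}\sigma^a_{A(X)}(\d\xi)\,\d X .
\end{equation}
For any set $\mathcal B$ of positions, the Cauchy--Schwarz inequality gives
\begin{equation}\label{transfer}
p_N(a)\,\lambda_N^a(X\in\mathcal B)\le C\,\E\big[\sv(A)^{-1};\mathcal B\big]\le CN\,\P(\mathcal B)^{1/2}.
\end{equation}

\subsection{Regular configurations}

Put $r_i=\min_{j<i}|x_i-x_j|$, with $r_1=\infty$, and $Y=\sum_i\log_+\frac1{Nr_i}$. Define
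\[
\mathsf d(X)=\|L_N-1\|_{H^{-2}}+\big(\|A\|_\HS-\|g\|_{L^2}\big)_++\Big(\max_i\sum_j|A_{ij}|-\|g\|_{L^1}\Big)_++\frac YN .
\]
A sequence of configurations, with $N\to\infty$ possibly along a subsequence, is \emph{regular} if $\mathsf d(X)\to0$. The next lemma is a deterministic form of the spectral approximation of Koltchinskii and Gin\'e \cite{KG}. Convergence of eigenvalues in $\ell^2$ is understood after adding zeros and reordering.

\begin{lemma}\label{lem-spec}
Along a regular sequence, $\<u_k,u_l\>\to\delta_{kl}$ and $|Au_k-\gamma_ku_k|\to0$ for all $k,l$. The eigenvalues of $A$ converge to $(\gamma_k)$ in $\ell^2$, and $\max_i\sum_jA_{ij}^2\to0$.
\end{lemma}

\begin{proof}
The first claim follows from $L_N\to\d x$. The measures $N^{-2}\sum_{i\ne j}\delta_{(x_i,x_j)}$ converge weakly to $\d x\,\d y$. The kernel $g(x-y)$ is continuous off the diagonal and has bounded second moments under them. Hence $\<u_k,Au_k\>\to\gamma_k$. Let $A^M=\sum_{|k|\le M}\gamma_ku_ku_k^T$. Expanding the square gives
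\[
\limsup\|A-A^M\|_\HS^2\le\|g\|_{L^2}^2-\sum_{|k|\le M}\gamma_k^2=\sum_{|k|>M}\gamma_k^2 .
\]
For fixed $M$, the $u_k$ are asymptotically orthonormal and the rows of $A^M$ have norm $O(N^{-1/2})$. The remaining claims follow on letting $M\to\infty$, using the Hoffman--Wielandt inequality for the eigenvalues.
\end{proof}

To reach all energies $o(N)$, we need irregular configurations to be exponentially unlikely in $N$, although $g^2$ has no exponential moment.

\begin{lemma}\label{lem-exp}
\begin{itemize}
\item[\rm(a)] For every $\delta>0$ there is $c>0$ such that $\P(\mathsf d(X)>\delta)\le e^{-cN}$ for large $N$.
\item[\rm(b)] For every $b>0$ there is $K$ such that $\mathcal K=\{\|A\|_\HS\le K,\ N\sv(A)\ge1/K\}$ satisfies $\P(\mathcal K^c)\le e^{-bN}$ for large $N$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t_0\ge4$, the function $g_{t_0}(x)=g(x)-\frac1{2\pi}(\log\frac1{|x|}-t_0)_+$ is continuous. Let $n(t)$ be the number of ordered pairs $i\ne j$ with $|x_i-x_j|\le e^{-t}$. By Minkowski's inequality,
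\[
\|A\|_\HS\le\|g_{t_0}(x-y)\|_{L^2(L_N\otimes L_N)}+\frac1{2\pi N}\int_{t_0}^\infty\sqrt{n(t)}\,\d t .
\]

First consider $t\ge\log N$, and let $n'(t)=\#\{i:r_i\le e^{-t}\}$. The larger index of each pair counted by $n(t)$ is counted by $n'(t)$. The points not counted by $n'(t)$ are $e^{-t}$-separated, so a disc of radius $e^{-t}$ contains at most nine of them. Thus $n\le2n'(n'+9)\le25n'^2$, and $\int_{\log N}^\infty\sqrt{n(t)}\,\d t\le5Y$.

Now let $t\le\log N$. Divide $\T^2$ into $M^2$ equal squares, $M=\lceil N^{1/4}\rceil$, and let $f$ be the histogram density of $L_N$. With $y=t/4$ we have $1/M\le e^{-y}$. Separating the region where $f\le e^y$ in one of the two variables, we get
\[
\frac{n(t)}{N^2}\le\frac{n(y)}{N^2}\le\iint_{|x-x'|\le4e^{-y}}f(x)f(x')\,\d x\,\d x'\le32\pi e^{-y}+\Big(\int_{f>e^y}f\Big)^2 .
\]
Moreover $\int_1^\infty\big(\int_{f>e^y}f\big)\,\d y=\int f\log_+(f/e)\le\int(f\log f-f+1)=\int f\log f$. Altogether,
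\begin{equation}\label{HS}
\|A\|_\HS\le\|g_{t_0}(x-y)\|_{L^2(L_N\otimes L_N)}+Ce^{-t_0/8}+\int f\log f+\frac YN .
\end{equation}

The method of types \cite[Section 2.1.1]{DZ} gives $\P(\int f\log f>y)\le(N+1)^{M^2}e^{-Ny}$, and the prefactor is $e^{o(N)}$. Next,
\[
\E\big[e^{\log_+(1/(Nr_i))}\,\big|\,x_1,\ldots,x_{i-1}\big]\le1+N\int_{|x|<1/N}\frac{\d x}{N|x|}=1+\frac{2\pi}N .
\]
Hence $\E e^Y\le e^{2\pi}$ and $\P(Y/N>y)\le e^{2\pi-Ny}$. Taking $t_0=4$ in \eqref{HS} and using Lemma \ref{lem-sv} proves (b).

For (a), fix $t_0$ large. Sanov's theorem controls $\|L_N-1\|_{H^{-2}}$ and the first term of \eqref{HS}, both being weakly continuous functions of $L_N$. The row sums are controlled by Cram\'er's theorem, conditionally on $x_i$, and a union bound.
\end{proof}

\begin{lemma}\label{lem-lower}
If $|a_N|\to\infty$ and $a_N=O(N)$, then $p_N(a_N)\ge\exp\big(-(4+o(1))\sqrt{\pi N|a_N|}\big)$.
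\end{lemma}

\begin{proof}
Write $a=a_N$ and $t=\sqrt{|a|/(4\pi N)}$. The logarithmic singularity of $g$ gives
\begin{equation}\label{tail}
ce^{-4\pi Ny}\le\P(A_{12}\ge y)\le Ce^{-4\pi Ny},\qquad y\ge0 .
\end{equation}
For a suitable $K$, the event $\mathcal K\cap\{A_{12}\ge t\}$ therefore has probability at least $ce^{-4\pi Nt}$. On this event, testing with $(1,\pm1,0,\ldots,0)$ shows that $B={\rm sign}(a)A$ has an eigenvalue $\ell\in[t,K]$. The corresponding $Q'$ has mean $-\ell/2$ and variance at most $K^2/2$, so $|Q'|\le2K$ with probability at least $1/2$. By \eqref{one},
\[
p_A(a)\ge\tfrac12\Gamma_\ell(|a|+2K)\ge c|a|^{-1/2}e^{-(|a|+2K)/t}.
\]
It remains to note that $4\pi Nt=|a|/t=2\sqrt{\pi N|a|}$.
\end{proof}

Suppose $a_N=o(N)$. By Lemma \ref{lem-exp}(a) and a diagonal argument, there is $\delta_N\to0$ such that $\Reg_N=\{\mathsf d(X)\le\delta_N\}$ satisfies
\begin{equation}\label{good}
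e^{C\sqrt{N(1+|a_N|)}}\,\P(\Reg_N^c)\to0\qquad\mbox{for every }C.
\end{equation}
If also $|a_N|\to\infty$, then \eqref{transfer} and Lemma \ref{lem-lower} give
\begin{equation}\label{good2}
\lambda_N^{a_N}(X\in\Reg_N)\to1 .
\end{equation}
We shall often use that a limit which holds along every regular sequence holds uniformly on $\Reg_N$.

\section{Proof of the main result}

We treat the three assertions in turn. In Sections 3.2 and 3.3 we write $a$ for $a_N$.

\subsection{Bounded energies}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\phi$ be a trigonometric polynomial. Since $\tr A=0$, Lemma \ref{lem-spec} shows that along a regular sequence
\[
D_A(t)=\prod_j(1-it\ell_j)^{-1/2}e^{-it\ell_j/2}\to\prod_k(1-it\gamma_k)^{-1/2}e^{-it\gamma_k/2}
\]
and $\<u_\phi,(1-itA)^{-1}u_\phi\>\to\<\phi,(1-it\G)^{-1}\phi\>$. Hence \eqref{fourier}, with $B=A$ and $u=u_\phi$, converges to $\int e^{i\<\omega,\phi\>+it\Hr}\d\mu$. As $\sv(A)\to\gamma$, it is dominated by $C(1+t^2)^{-3/4}$. Fourier inversion yields
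\[
\int e^{i\<\Omega\xi,\phi\>}\,\d\sigma_A^{a_N}\to p(a)\int e^{i\<\omega,\phi\>}\,\d\mu^a
\]
uniformly on $\Reg_N$. We integrate in $X$; the contribution of $\Reg_N^c$ vanishes by \eqref{transfer} and \eqref{good}. The choice $\phi=0$ gives $p_N(a_N)\to p(a)$, and general $\phi$ gives convergence of the finite dimensional distributions.

The same splitting shows that $\E\,\sv(A)^{-1}\le C$. By \eqref{bound} and Minkowski's inequality,
\begin{equation}\label{moments}
\int\|\omega\|_{H^{-s}}^{2n}\,\d\mu_N^{b}\le C_{n,s},\qquad s>1,\ n\geq 1,
\end{equation}
uniformly for large $N$ and $b$ in a compact set. Since $s>1$ is arbitrary, this gives tightness.
\end{proof}

\subsection{Intermediate energies}

We first construct the profile. We then show that, given $\theta_N$, the positions are close in total variation to an i.i.d.\ sample from a density $\rho$ attached to the profile.

\begin{lemma}\label{lem-profile}
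For small $|\eps|$ there is a smooth map $(\eps,\theta)\mapsto(\varphi,\kappa,\zeta)\in C(\T^2)\times\R\times V$, $\theta\in S$, equal to $(\theta,\gamma,0)$ at $\eps=0$, such that the probability density $\rho=e^{\eps\varphi^2/\kappa}/Z$ satisfies
\begin{equation}\label{profile}
\G(\rho\varphi)=\kappa\varphi+\zeta,\qquad\int\varphi^2\rho=1,\qquad\Pi(\rho\varphi)\in\R\theta,\qquad\zeta\perp\theta .
\end{equation}
With $q$ as in \eqref{theta}, we have, uniformly in $\theta$,
\begin{equation}\label{rate}
I(\eps,\theta):=2\eps/\kappa-\log Z=4\pi^2\eps-4\pi^4\eps^2\big(1+6q(1-q)\big)+O(\eps^3).
\end{equation}
\end{lemma}

For $\eps>0$ we define $w_{\eps,\theta}=\sqrt{2\eps/\kappa}\,\rho\varphi$. It solves \eqref{mf} with $\psi=\sqrt{2\eps/\kappa}\,\varphi$.

\begin{proof}
The last two conditions in \eqref{profile} amount to the single equation $\Pi(\rho\varphi)-\<\rho\varphi-\zeta,\theta\>\theta=0$ in $V$. At $\eps=0$ we have $\rho=1$, and the linearization of the system at $(\theta,\gamma,0)$ is
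\[
(\dot\varphi,\dot\kappa,\dot\zeta)\mapsto\big((\G-\gamma)\dot\varphi-\dot\kappa\theta-\dot\zeta,\ \ 2\<\dot\varphi,\theta\>,\ \ \Pi\dot\varphi-\<\dot\varphi-\dot\zeta,\theta\>\theta\big).
\]
This map is invertible. Its last two components determine $\Pi\dot\varphi$ and $\<\dot\zeta,\theta\>$. The $V$-part of the first then determines $\dot\kappa$ and $\dot\zeta$. Finally, $\G-\gamma$ is invertible on $(1-\Pi)C(\T^2)$ by the Fredholm alternative. The implicit function theorem and the compactness of $S$ give the map.

Put $b=\int\theta^4-1=\frac12+3q(1-q)$. We have $\rho=1+\frac\eps\gamma(\theta^2-1)+O(\eps^2)$, so $\int\rho\log\rho=\eps^2b/(2\gamma^2)+O(\eps^3)$. Pairing the first equation with $\theta$ gives $\gamma\<\rho\varphi,\theta\>=\kappa\<\varphi,\theta\>$, whence $\kappa=\gamma+\eps b+O(\eps^2)$. Since $I=\eps/\kappa+\int\rho\log\rho$, we obtain \eqref{rate}.
\end{proof}

From now on $\eps=a/N\to0$, and all estimates are uniform in $\theta\in S$. Let $\P_\rho$ be the law under which the positions are i.i.d.\ with density $\rho$. Put $u=u_\varphi$ and $h(x,y)=\varphi(x)g(x-y)\varphi(y)$. By \eqref{profile},
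\[
h_1:=\int h(\cdot,y)\rho(y)\,\d y=\varphi(\kappa\varphi+\zeta),\qquad\int h_1\rho=\kappa .
\]
The kernel $\bar h(x,y)=h(x,y)-h_1(x)-h_1(y)+\kappa$ is therefore $\rho$-centered in each variable. Set $U=N^{-2}\sum_{i\ne j}\bar h(x_i,x_j)$, so that
\begin{equation}\label{hoeff}
\<u,Au\>=U+\big(1-\tfrac1N\big)\big(2\kappa|u|^2+2\<u,u_\zeta\>-\kappa\big).
\end{equation}
All errors will be measured by the quantity $\Er>0$ defined by
\[
\Er^2=|Au-\kappa u-u_\zeta|^2+(|u|^2-1)^2+\|\Pi(\varphi L_N-\varphi\rho)\|^2+|U|+\frac1N .
\]
Since $\|\varphi-\theta\|_\infty\to0$, Lemma \ref{lem-spec} and \eqref{hoeff} show that $\Er\to0$ uniformly on $\Reg_N$.

\begin{lemma}\label{lem-error}
There is $c>0$ such that $\E_\rho\big[e^{cN\Er^2};\Reg_N\big]\le C$.
\end{lemma}

\begin{proof}
By H\"older's inequality we may treat the terms of $\Er^2$ separately. Suppose $ND$ is a sum of at most $N$ independent centered variables with uniformly bounded exponential moments. Bernstein's inequality gives $\P(|D|>t)\le2e^{-cN\min(t,t^2)}$, and hence, with a smaller $c$,
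\begin{equation}\label{bern}
\E\,e^{cN\min(|D|,D^2)}\le C .
\end{equation}
This settles the second and third terms, whose summands are bounded.

The first term equals $N^{-1}\sum_iD_i^2$, where $D_i=N^{-1}\sum_{j\ne i}g(x_i-x_j)\varphi(x_j)-\G(\rho\varphi)(x_i)$. Given $x_i$, the variable $D_i$ has the above form up to $O(1/N)$, and $|D_i|\le C$ on $\Reg_N$. Now use $e^{c\sum_iD_i^2}\le N^{-1}\sum_ie^{cND_i^2}$ and \eqref{bern}.

The bound for $U$ is a high temperature partition function estimate of the kind found in \cite{G,DGR}. We prove it by the usual random splitting of the indices. The variable $NU/4$ is the average over all $J\subset\{1,\ldots,N\}$ of $\sum_{j\notin J}D_J(x_j)$, where $D_J(y)=N^{-1}\sum_{i\in J}\bar h(x_i,y)$. Note that $\int D_J\rho=0$ and $1\le e^x-x\le e^{\min(|x|,x^2)}$. For small $|t|$, Jensen's inequality and \eqref{bern} give
\[
\E_\rho e^{tNU/4}\le\max_J\E_\rho\Big(\int(e^{tD_J}-tD_J)\rho\Big)^{N}\le\max_J\sup_y\E_\rho\,e^{|t|N\min(|D_J(y)|,D_J(y)^2)}\le C.\qedhere
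\]
\end{proof}

Let $W=\{\xi\in\R^N:\Pi\Omega\xi\in\R\theta\}$. On $\Reg_N$, its orthogonal complement $\{u_\chi:\chi\in V\cap\theta^\perp\}$ has dimension three. Let $P$ be the orthogonal projection onto $W$ and $B=PA|_W$. Denote by $\ell$ the largest eigenvalue of $B$, and by $v$ a corresponding unit eigenvector with $\<v,u\>\ge0$.

\begin{lemma}\label{lem-eig}
Uniformly on $\Reg_N$, we have $\ell\to\gamma$ and $\tr B\to-3\gamma$, and the other eigenvalues of $B$ converge to $(\gamma_k)_{|k|>1}$ in $\ell^2$. Moreover,
\[
\ell=\kappa|u|^2+O(\Er^2),\qquad|v-u|=O(\Er).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-spec}, $\|(A-\gamma)(1-P)\|\to0$. So $A-PAP-\gamma(1-P)$ has rank at most six and tends to zero. This proves the first assertions.

Let $b=u-Pu$. For $\chi\in V\cap\theta^\perp$ we have $\<u,u_\chi\>=\<\varphi L_N-\varphi\rho,\chi\>$, so $|b|=O(\Er)$. Since $u_\zeta\in W^\perp$,
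\[
\<b,Au\>=\kappa|b|^2+\<b,u_\zeta\>+O(\Er^2)=\<u,u_\zeta\>+O(\Er^2).
\]
Together with \eqref{hoeff}, this gives $\<Pu,APu\>=\kappa(2|u|^2-1)+O(\Er^2)$. Also $|Pu|^2=|u|^2+O(\Er^2)$ and $(B-\kappa)Pu=P(Au-\kappa u-u_\zeta)-PAb$. Hence $\hat u=Pu/|Pu|$ satisfies
\[
\hat\ell:=\<\hat u,B\hat u\>=\kappa|u|^2+O(\Er^2),\qquad|(B-\hat\ell)\hat u|\le|(B-\kappa)\hat u|=O(\Er).
\]
Let $\ell_2$ be the second eigenvalue of $B$. From $(B-\ell)(B-\ell_2)\ge0$ we get Temple's inequality $(\ell-\hat\ell)(\hat\ell-\ell_2)\le|(B-\hat\ell)\hat u|^2$. As $\hat\ell-\ell_2\to\gamma/2$, it follows that $0\le\ell-\hat\ell\le C\Er^2$. The same spectral gap gives $|v-\hat u|=O(\Er)$, and $|\hat u-u|=O(\Er)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
\emph{Step 1: conditioning on the direction.} Let $X\in\Reg_N$, and let $M$ be the Gram matrix of $(u_k)_{|k|=1}$, which tends to the identity. Passing to polar coordinates in $\Pi\Omega\xi\in V$, we write Lebesgue measure on $\R^N$ as $\mathcal J\<u_\theta,\xi\>_+^3\,\d_W\xi\,\d\theta$. Here $\d_W\xi$ is Lebesgue measure on $W$, and $\mathcal J=(\det M\,\<\theta,M^{-1}\theta\>)^{-1/2}\to1$. Consequently
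\[
\sigma_A^a(\d\xi)=(2\pi)^{-3/2}\int_S\mathcal J\,\<u_\theta,\xi\>_+^3\,\sigma_B^a(\d\xi)\,\d\theta .
\]
This holds for almost every $a$, hence for every $a$ by continuity against compactly supported test functions.

By Lemma \ref{lem-eig}, Lemma \ref{lem-cond} applies to $B$, and $\det(1-B'/\ell)$ converges to a positive constant. Draw $\xi'$ from $\P'$, and let $z=\pm\sqrt{2(a-Q')_+/\ell}$ with a symmetric sign. Since $\<u_\theta,v\>\to1$,
\[
(2a/\gamma)^{-3/2}\<u_\theta,zv+\xi'\>_+^3-{\bf 1}_{\{z>0\}}\to0\quad\mbox{in }L^3 .
\]
We combine this with $F\to1$ in $L^{3/2}$ by H\"older's inequality. Uniformly on $S\times\Reg_N$, we obtain:
\begin{itemize}
\item[(A)] the density of $(\theta_N,X)$ is $(1+o(1))\,C_Ne^{-a/\ell}$, where $C_N$ depends only on $N$;
\item[(B)] the conditional law of $\xi$ given $(\theta_N,X)$ is within $o(1)$ in total variation of the law of $zv+\xi'$, where $\xi'\sim\P'$ and $z=\sqrt{2(a-Q')_+/\ell}$.
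\end{itemize}

\emph{Step 2: the law of the positions.} By Lemma \ref{lem-eig} and the definition of $\rho$,
\[
\frac a\ell=\frac a\kappa(2-|u|^2)+O(a\Er^2)=NI(\eps,\theta)-\sum_i\log\rho(x_i)+O(a\Er^2).
\]
Convexity of the exponential and Lemma \ref{lem-error} give $\E_\rho[e^{Ca\Er^2}-1;\Reg_N]=O(a/N)\to0$. Since $\rho\le e^{C\eps}$, \eqref{good} gives $\P_\rho(\Reg_N^c)\le e^{Ca}\P(\Reg_N^c)\to0$. By (A) and \eqref{good2}, the law of $(\theta_N,X)$ is therefore within $o(1)$ in total variation of
\begin{equation}\label{mixture}
\frac{e^{-NI(\eps,\theta)}\,\d\theta}{\int_Se^{-NI(\eps,\theta')}\,\d\theta'}\ \prod_{i=1}^N\rho_{\eps,\theta}(x_i)\,\d x_i .
\end{equation}
By \eqref{rate}, the first factor is proportional to $\exp\big(\frac{a^2}N[24\pi^4q(1-q)+O(\eps)]\big)\d\theta$. For $\tau<\infty$ it converges to $\eta_\tau$. For $\tau=\infty$ it forces $q\to1/2$, and translation invariance identifies the limit as $\eta_\infty$.

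\emph{Step 3: the fluctuations.} We may now sample $(\theta,X)$ from \eqref{mixture} and, on $\Reg_N$, sample $\xi$ as in (B). By Lemma \ref{lem-error}, $\sqrt a\,\Er\to0$ in probability. The variable $Q'$ is bounded in probability, and $|\ell-\kappa|+|v-u|=O(\Er)$. Hence $|zv-\sqrt{2a/\kappa}\,u|\to0$ in probability. Furthermore $\Omega u=\varphi L_N$ and $\E_\rho\|\varphi L_N-\varphi\rho\|_{H^{-s}}^2\le C_s/N$. Since $a/N\to0$,
\[
\big\|\Omega(zv)-\sqrt N\,w_{\eps,\theta}\big\|_{H^{-s}}\to0\quad\mbox{in probability}.
\]

It remains to consider $\Omega\xi'$, which is a centered Gaussian field given $(\theta,X)$. Let $u_k'$ be the projection of $u_k$ onto $W\cap v^\perp$. As $v-u_\theta\to0$, we have $u_k'\to0$ for $|k|=1$. For the other $k$, we have $u_k'-u_k\to0$ and $B'u_k'-\gamma_ku_k'\to0$. Thus the covariances $\<u_k',(1-B'/\ell)^{-1}u_l'\>$ converge to those of $\nu_*$, uniformly on $S\times\Reg_N$. They are bounded uniformly in $k$ and $l$, which gives tightness. The limit does not depend on $(\theta,X)$, so the joint convergence follows.
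\end{proof}

\subsection{Negative energies}

Let $-m$ be the smallest eigenvalue of $A$. It is governed by the closest pair of vortices, as the following version of Onsager's smearing argument \cite{O} shows.

\begin{lemma}\label{lem-ons}
Let $r\le2/\sqrt N$, and suppose that the points $x_i$ with $\xi_i\ne0$ are at mutual distances at least $r$. Then, for $s>1$,
\[
c_s\sum_{k\ne0}|k|^{-2s}\<u_k,\xi\>^2\le\<\xi,A\xi\>+\frac1N\Big(\frac1{2\pi}\log\frac1r+C\Big)|\xi|^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the uniform probability measure on the circle of radius $r/2$. By the mean value property, $g*\chi*\chi(x)=g(x)+r^2/8$ for $|x|\ge r$, while $g*\chi*\chi(0)=\frac1{2\pi}\log\frac1r+O(1)$. As $r^2\le4/N$, the right hand side of the lemma is at least
\[
\sum_k\gamma_k\hat\chi(k)^2\<u_k,\xi\>^2+|\xi|^2/N
\]
for a suitable $C$. The sum controls the frequencies $|k|\le c/r$, for which $\hat\chi(k)\ge1/2$.

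For $R\ge c/r$, spread the vortices uniformly over disjoint discs of radius $c/(2R)$. If $c$ is small, Parseval's identity gives $\sum_{|k|\le2R}\<u_k,\xi\>^2\le CR^2|\xi|^2/N$. Summing over dyadic $R$ with the weights $R^{-2s}$ bounds the remaining frequencies by $C_s|\xi|^2/N$.
\end{proof}

The distance of the closest pair $\{i,j\}$ is at most $2/\sqrt N$. Testing $A$ with the difference of the $i$-th and $j$-th coordinate vectors gives $m\ge A_{ij}$. Lemma \ref{lem-ons} then yields, for all $\xi\in\R^N$,
\begin{equation}\label{ons}
A_{ij}\le m\le A_{ij}+\frac CN,\qquad\|\Omega\xi-\<\Omega\xi,1\>\|_{H^{-s}}^2\le C_s\Big\<\xi,\Big(A+m+\frac CN\Big)\xi\Big\> .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(iii) for $\alpha=0$]
By \eqref{micro}, $\lambda_N^a(p_A(a)<p_N(a)/N)\le1/N$. In view of \eqref{good2} and Lemma \ref{lem-lower}, it suffices to work along a regular sequence with $p_A(a)\ge e^{-C\sqrt{N|a|}}$. Along such a sequence $m\to0$.

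Write $\xi=\sum_jz_jv_j$ in an orthonormal eigenbasis of $A$, with eigenvalues $\ell_j$. Under $\sigma_A^a/p_A(a)$ the $z_j$ are uncorrelated, by symmetry. Let $\Sigma_j$ be their second moments. Fourier inversion of $\E[z_j^2e^{itQ_A}]=(1-it\ell_j)^{-1}D_A(t)$ gives
\begin{equation}\label{var}
\Sigma_j\,p_A(a)=\int_0^\infty e^{-t}p_A(a-\ell_jt)\,\d t .
\end{equation}

\emph{Step 1: nonnegative eigenvalues.} Fix $\beta>0$. By \eqref{tilt}, $e^{-\beta y}p_A(y)$ is proportional to the density of a Gaussian quadratic form whose mean and variance are bounded in $N$. Such a form is a sum of independent multiples of gamma variables, hence self-decomposable. Every self-decomposable law on $\R$ is unimodal \cite{Y}. Since these laws are tight and $a\to-\infty$, for large $N$ the density cannot be nonincreasing on $[a,\infty)$. It is therefore nondecreasing on $(-\infty,a]$, and \eqref{var} gives
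\begin{equation}\label{pos}
\Sigma_j\le(1+\beta\ell_j)^{-1}\qquad\mbox{if }\ell_j\ge0 .
\end{equation}

\emph{Step 2: negative eigenvalues.} Let $-m<\ell_j<0$, $y>0$ and $T=y/|\ell_j|$. Chebyshev's integral inequality for a decreasing and an increasing function gives
\[
\int_0^\infty e^{-t}\,\Gamma_m(y+\ell_jt)\,\d t=\Gamma_m(y)\int_0^Te^{-(1+\ell_j/m)t}\Big(1-\frac tT\Big)^{-1/2}\d t\le\frac{2m}{m+\ell_j}\,\Gamma_m(y).
\]
By \eqref{one} for $-A$, we have $p_A(x)=\E\,\Gamma_m(-x-Q')$ for $x\neq 0$. So \eqref{var} implies
\begin{equation}\label{neg}
(m+\ell_j)\Sigma_j\le2m\qquad\mbox{if }\ell_j<0,
\end{equation}
the case $\ell_j=-m$ being trivial.

\emph{Step 3: the exceptional modes.} Let $J=\{j:\Sigma_j>4\}$. By \eqref{pos} and \eqref{neg}, $\ell_j<-m/2$ for $j\in J$. In particular, the form $\frac12\sum_{j\notin J}\ell_jz_j^2$ retains the largest eigenvalues, so it has a bounded density under $\P$. Jensen's inequality gives $\exp(\frac14\sum_J\Sigma_j)\le C2^{|J|/2}/p_A(a)$. Since $|J|\le\frac14\sum_J\Sigma_j$, we get
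\begin{equation}\label{sumJ}
|J|\le\sum_{j\in J}\Sigma_j\le C\sqrt{N|a|}=o(N).
\end{equation}

We claim that $m|J|\to0$. If $Nm<\log N$, then $2|a|=-\sum_j\ell_j\Sigma_j\le5Nm\le5\log N$, and the claim follows from \eqref{sumJ}. If $Nm\ge\log N$, delete the points with $r_i\le e^{-3Nm}$. There are at most $Y/(2Nm)$ of them. On vectors supported by the remaining points, Lemma \ref{lem-ons} gives $A\ge-\frac{3m}{2\pi}-\frac CN\ge-\frac m2$. By the min--max principle, $m|J|\le Y/(2N)\to0$.

\emph{Step 4: conclusion.} By \eqref{ons}, \eqref{neg} and \eqref{sumJ}, the mean-free part of $\Omega\sum_{j\in J}z_jv_j$ has mean square $H^{-s}$ norm at most $C_s(2m|J|+o(1))\to0$. The $k$-th Fourier coefficient of $\Omega\sum_{j\notin J}z_jv_j$ has variance $\sum_{j\notin J}\Sigma_j\<u_k,v_j\>^2\le8$. For $k\ne0$, \eqref{pos} and $|Au_k-\gamma_ku_k|\to0$ bound the upper limit of this variance by $(1+\beta\gamma_k/2)^{-1}$. Since $\beta$ is arbitrary, dominated convergence in $k$ completes the proof.
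\end{proof}

For $\alpha>0$, a single tight pair of vortices absorbs the energy and acts as a heat bath for the others.

\begin{proof}[Proof of Theorem \ref{main}(iii) for $\alpha>0$]
The function $4\pi t+\alpha/t$ on $(0,\infty)$ has the minimum $4\sqrt{\pi\alpha}$, attained only at $m_*=\sqrt{\alpha/(4\pi)}$. Let $\mathcal F$ be the event that $\{1,2\}$ is the closest pair, and let $X'=(x_2,\ldots,x_N)$. By symmetry, $\lambda_N^a(\mathcal F)=\binom N2^{-1}$, and conditioning on $\mathcal F$ does not change the law of $\omega_N$. By \eqref{transfer} and Lemmas \ref{lem-exp}(b) and \ref{lem-lower}, we can fix $K$ with $\lambda_N^a(\mathcal K^c)\le e^{-N}$.

Fix $\delta>0$ and apply \eqref{tilt} and \eqref{bound} with $1/(m+\delta)$ in place of $\beta$. On $\mathcal K$ the determinant factor is at most $C_\delta$, because $\tr A=0$ and $\|A\|_\HS\le K$. Using \eqref{ons}, we find
\[
p_A(a)\le C_\delta N\,e^{-|a|/(A_{12}+2\delta)}\qquad\mbox{on }\mathcal F\cap\mathcal K,
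\]
and $A_{12}\in[0,K]$ there. Under $\P$, the variable $A_{12}$ is independent of $X'$. Split $[0,K]$ into intervals of length $1/N$ and use \eqref{tail} and Lemma \ref{lem-lower}. For a compact set $\mathcal I\subset[0,K]$ and any event $\mathcal B$ depending on $X'$, we obtain
\[
\lambda_N^a\big(\mathcal F\cap\mathcal K\cap\mathcal B\cap\{A_{12}\in\mathcal I\}\big)\le\P(\mathcal B)\exp\Big(N\Big[4\sqrt{\pi\alpha}-\inf_{t\in\mathcal I}\Big(4\pi t+\frac\alpha{t+2\delta}\Big)+o(1)\Big]\Big).
\]
Here $\delta$ may be taken arbitrarily small. First choose $\mathcal I$ away from $m_*$. Then choose $\mathcal I=[0,K]$ and $\mathcal B=\{\mathsf d(X')>\delta'\}$, and use Lemma \ref{lem-exp}(a). It follows that, given $\mathcal F$, we have $A_{12}\to m_*$ and $\mathsf d(X')\to0$ in probability.

Fix a sequence of configurations with these two properties. By Lemma \ref{lem-spec} for $X'$, $\sum_{j\ge3}A_{2j}^2\to0$. Hence $\min_{j\ge3}|x_2-x_j|\ge e^{-o(N)}$, while $|x_1-x_2|\le e^{-cN}$. Since $|\nabla g(x)|\le C/|x|$, we get $\sum_{j\ge3}(A_{1j}-A_{2j})^2\le e^{-cN}$. Up to $o(1)$ in Hilbert--Schmidt norm, $A$ is thus the direct sum of its blocks on $\{1,2\}$ and $\{3,\ldots,N\}$. So its eigenvalues converge in $\ell^2$ to $(\gamma_k)$ together with $\pm m_*$, and still $|Au_k-\gamma_ku_k|\to0$.

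The vector $v_0=(1,-1,0,\ldots,0)/\sqrt2$ satisfies $|Av_0+A_{12}v_0|\le e^{-cN}$. By the spectral gap, it lies within $Ce^{-cN}$ of a unit eigenvector $v$ for the eigenvalue $-m$. As $H^s$ embeds in a H\"older space, $\|\Omega v_0\|_{H^{-s}}$ is exponentially small, and so is $\|\Omega v\|_{H^{-s}}$.

Now apply Lemma \ref{lem-cond} to $(-A,|a|)$. In the decomposition $\xi=zv+\xi'$, the variable $z/\sqrt N$ is bounded in probability, so $\Omega(zv)\to0$. Up to $o(1)$ in total variation, $\xi'$ is Gaussian on $v^\perp$ with the uniformly bounded covariance $(1+A/m)^{-1}$. As in Step 3 of the proof of (ii), $\Omega\xi'$ converges to $\nu_{1/m_*}$, and $1/m_*=2\sqrt{\pi/\alpha}$.
\end{proof}

\section{Solutions to 2D Euler equations with prescribed energy}

For $\phi\in C^\infty(\T^2)$, put $H_\phi(x,y)=\frac12\mathsf K(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y))$ and $H_\phi(x,x)=0$, where $\mathsf K$ is the Biot--Savart kernel. Then $\|H_\phi\|_\infty\le C\|\nabla^2\phi\|_\infty$. The weak vorticity formulation of the Euler equations is
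\begin{equation}\label{euler}
\<\omega_t,\phi\>=\<\omega_0,\phi\>+\int_0^t\<\omega_r\otimes\omega_r,H_\phi\>\,\d r .
\end{equation}
Let $a_N<b_N$, and start the vortex dynamics from $\lambda_N(\,\cdot\,|\,\mathcal H_N\in[a_N,b_N])$. By \cite[Proposition 5.5]{FL}, the dynamics is almost surely global and preserves this measure, and its vorticity $\omega^N_t$ satisfies \eqref{euler}.

Cipriano \cite{C} constructed Euler solutions on level sets of the renormalized energy. In \cite[Remark 5.2]{FL} it is asked whether such solutions can be obtained by shrinking the energy window. They can, and the window may shrink at any speed.

\begin{theorem}\label{thm-euler}
Let $a_N,b_N\to a\in\R$ and $T>0$. The laws of $\omega^N$ are tight in $C([0,T],H^{-s})$ for every $s>1$. Every limit point is a stationary process with marginal law $\mu^a$ which satisfies \eqref{euler} almost surely, for each $\phi\in C^\infty(\T^2)$.
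\end{theorem}

The nonlinear term is defined through the following estimate.

\begin{lemma}\label{lem-unif}
Let $f$ be bounded, measurable, symmetric and zero on the diagonal. Uniformly for large $N$ and $b$ in a compact set,
\[
\int\<\omega\otimes\omega,f\>^2\,\d\mu_N^b\le C\|f\|_{L^4(\T^2\times\T^2)}^2 .
\]
\end{lemma}

\begin{proof}
Put $M=(f(x_i,x_j)/N)_{i,j}$ and $R_t=(1-itA)^{-1}$. Integration in $\xi$ gives
\[
\E\big[\<\xi,M\xi\>^2e^{itQ_A}\,\big|\,X\big]=D_A(t)\big[(\tr MR_t)^2+2\tr\big((MR_t)^2\big)\big].
\]
We have $\|R_t\|\le1$, and $\tr MR_t=it\tr MAR_t$ because $\tr M=0$. By Fourier inversion,
\[
\int\<\xi,M\xi\>^2\,\d\sigma_A^b\le C\|M\|_\HS^2\Psi,\qquad\Psi=\int_\R|D_A(t)|\big(1+\min(t^2\|A\|_\HS^2,N)\big)\,\d t .
\]
On $\Reg_N$, eight eigenvalues of $A$ exceed $\gamma/4$, so $\Psi\le C$. Everywhere, $\Psi\le CN/\sv(A)$. Lemma \ref{lem-sv} and \eqref{good} thus give $\E\Psi^2\le C$. By Jensen's inequality, $\E\|M\|_\HS^4\le\|f\|_{L^4}^4$. We conclude by the Cauchy--Schwarz inequality, since $p_N(b)\ge c$ by Theorem \ref{main}(i).
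\end{proof}

For smooth $f$, the bound passes to $\mu^a$ by Theorem \ref{main}(i) and Fatou's lemma. Choose smooth symmetric $f_n$, vanishing on the diagonal, with $f_n\to H_\phi$ in $L^4$. Then $\<\omega\otimes\omega,f_n\>$ is Cauchy in $L^2(\mu^a)$. Its limit does not depend on the choice of $f_n$, and we denote it by $\<\omega\otimes\omega,H_\phi\>$. This definition and the compactness argument below follow Flandoli \cite{F}; see \cite{GLR} for the canonical ensemble.

\begin{proof}[Proof of Theorem \ref{thm-euler}]
The law of $\omega_t^N$ is a mixture of the measures $\mu_N^b$ with $b\in[a_N,b_N]$. It therefore converges to $\mu^a$ and obeys \eqref{moments} and Lemma \ref{lem-unif}. Applying \eqref{euler} with $\phi=e_k$ and summing over $k$ gives $\E\|\omega_t^N-\omega_r^N\|_{H^{-4}}^2\le C|t-r|^2$.

Given $1<s'<s<4$, write $s=(1-\vartheta)s'+4\vartheta$. Interpolation, H\"older's inequality and \eqref{moments} yield
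\[
\E\|\omega_t^N-\omega_r^N\|_{H^{-s}}^{3/(2\vartheta)}\le C\big(\E\|\omega_t^N-\omega_r^N\|_{H^{-4}}^2\big)^{3/4}\le C|t-r|^{3/2}.
\]
Kolmogorov's criterion and compact Sobolev embeddings give tightness. Stationarity passes to the limit.

The functional $\Phi_n(\omega)=\<\omega_t-\omega_0,\phi\>-\int_0^t\<\omega_r\otimes\omega_r,f_n\>\,\d r$ is continuous on the path space. By \eqref{euler} and Lemma \ref{lem-unif}, $\E\,\Phi_n(\omega^N)^2\le CT^2\|H_\phi-f_n\|_{L^4}^2$. Every limit point satisfies the same bound. Letting $n\to\infty$ proves \eqref{euler} for fixed $t$, and then for all $t$ by continuity.
\end{proof}

\section{Structures in the intermediate regime}

Theorem \ref{main}(ii) exhibits two scales between white noise and Onsager's theory. For $a_N\ll N^{1/2}$ the direction of the condensate is uniform on $S$. For $a_N\gg N^{1/2}$ it is a random translate of $\cos2\pi x^1+\cos2\pi x^2$, a pair of large vortices of opposite signs.

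The second scale concerns the higher modes. Applying $1-\Pi$ to the first equation in \eqref{profile} gives $(\kappa-\G)(1-\Pi)(\rho\varphi)=\eps(1-\Pi)\theta^3+O(\eps^2)$, and $(1-\Pi)\theta^3\ne0$ for all $\theta\in S$. So $(1-\Pi)\sqrt N\,w_{a_N/N,\theta}$ has exact order $a_N^{3/2}/N$. Consequently $(1-\Pi)\omega_N$ converges to $\nu_*$ when $1\ll a_N\ll N^{2/3}$, and it is not tight when $N^{2/3}\ll a_N\ll N$.

Once the condensate is subtracted, the limit is $\nu_*$ in the whole range. Its modes with $|k|>1$ have variance $|k|^2/(|k|^2-1)$, so its energy spectrum decays like $k^{-1}$, as for white noise. The $k^{-5/3}$ law that motivated the question in \cite{FL} does not appear in this limit.

Some questions are not settled here. We do not describe wave numbers that grow with $N$, nor the scalar $\<\omega_N,1\>$ in the case $\alpha=0$ of (iii). Positive energies of order $N$ and energies with $|a_N|\gg N$ are outside our range. Finally, the proofs rely on the Gaussian law of the intensities.

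\end{document}
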